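\documentclass[preprint,12pt]{elsarticle}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\R{\mathbb R}
\def\spp{\vspace{5pt}\noindent}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\begin{frontmatter}
\title{Switches of Minimum $L^\infty$ Accelerations in Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noakes showed that a curve minimising the $L^\infty$ norm of covariant acceleration is smooth away from a discrete set of times. We determine how many discontinuities the acceleration can have. For curves of length $\ell$, in manifolds of any dimension $m\geq 2$ with sectional curvature at most $K$, the largest possible number is $\lceil \ell\sqrt K/\pi\rceil$ when $K>0$, and $1$ when $K\leq 0$. We also prove that Noakes' necessary condition is sufficient on short intervals, even across a discontinuity, and that on long intervals it is not sufficient in the hyperbolic plane.
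\end{abstract}
\end{frontmatter}

\section{Introduction}
Suppose that a mechanical system must be taken from one position and velocity to another in a fixed time, with the peak force as small as possible. The best strategy uses a force of constant magnitude, whose direction may occasionally have to be reversed at an instant.

\begin{example}\label{restex} Let $x_0\neq x_1$ be joined by a minimal geodesic of length $\ell$ in a Riemannian manifold. A curve that starts and stops at rest, takes time $T$, and has acceleration of norm at most $z$, has length at most $zT^2/4$. So a journey from rest at $x_0$ to rest at $x_1$ needs $z\geq 4\ell/T^2$. Equality is achieved by accelerating along the geodesic for half the time and then braking. There is one reversal.
\end{example}

In Euclidean space more than one reversal is never needed \cite{micchelli}, \cite{kaya}. For a general Riemannian manifold, Theorem 1 of Noakes \cite{noakes} gives a differential equation for optimal curves, and shows that their singular times form a discrete set. It gives no estimate for the size of this set. Our main result, Theorem \ref{mainthm}, says that when sectional curvatures are at most $K>0$, an optimal curve travels a distance greater than $\pi/\sqrt K$ between any two reversals.

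\begin{example} Give $SO(3)$ the bi-invariant metric for which speed is angular speed. The sectional curvature is $1/4$. So a spherically symmetric rigid body, steered with least peak torque, turns through a total angle greater than $2\pi$ between any two reversals of the torque.
\end{example}

Theorem \ref{sharpthm} says that the resulting bound on the number of reversals is attained by globally optimal curves, for every length, every curvature bound and every dimension greater than one. Theorem \ref{localthm} is a local converse to the necessary condition. Other boundary conditions are treated in \S\ref{onevelsec} and \S\ref{manysec}.

\section{Optimal Curves}
Let $M$ be a $C^\infty$ Riemannian manifold of dimension $m$, without boundary. Given $t_0<t_1$, points $x_i\in M$ and vectors $v_i\in T_{x_i}M$, call $x:[t_0,t_1]\to M$ {\em feasible} when it is $C^1$ with Lipschitz derivative (that is, $W^{2,\infty}$) and $x(t_i)=x_i$, $\dot x(t_i)=v_i$ for $i=0,1$. A feasible curve is {\em optimal} when it minimises
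$$J(x):=\operatorname*{ess\,sup}_t|\nabla_t\dot x|.$$
By Lemma \ref{existlem} below, this includes the piecewise-$C^2$ optimal curves of \cite{noakes}. For a field $X$ along $x$ put
$$L(X):=\nabla_t^2X+R(X,\dot x)\dot x,$$
where $R$ is the curvature tensor. In a parallel frame, $L(X)=0$ is a linear second order equation with continuous coefficients. So a nontrivial solution has $\nabla_tX\neq0$ at each of its zeros, and there are only finitely many zeros.

\begin{definition} A $W^{2,\infty}$ curve $x$ is an {\em extremal} when, for some $z>0$ and some field $X\not\equiv0$ along $x$,
\begin{equation}\label{eleq}
L(X)=0\ \text{ on }[t_0,t_1],\qquad \nabla_t\dot x=z\frac{X}{|X|}\ \text{ almost everywhere}.
\end{equation}
A {\em switch} is a time in $(t_0,t_1)$ at which $\nabla_t\dot x$ is discontinuous.
\end{definition}

With $\phi=|X|$, (\ref{eleq}) is the equation $L(\phi\nabla_t\dot x)=0$ of \cite{noakes}. For $\ell>0$ set
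$$N(K,\ell):=\begin{cases}1&\text{if }K\leq0,\\ \lceil \ell\sqrt K/\pi\rceil&\text{if }K>0.\end{cases}$$

\begin{theorem}\label{mainthm} Let $x$ be an optimal curve of length $\ell$ which is not a geodesic, and let the sectional curvatures of $M$ be at most $K$ at points of $x$. Then:
\begin{enumerate}
\item[(a)] $x$ is an extremal. It is $C^\infty$ on each of the closed intervals into which the zeros of $X$ cut $[t_0,t_1]$. The switches are the interior zeros of $X$, and at a switch the acceleration changes to its negative.
\item[(b)] The length $\ell'$ of the arc between any two zeros of $X$ satisfies $K\ell'^2>\pi^2$.
\end{enumerate}
Consequently $x$ has at most $N(K,\ell)$ switches.
\end{theorem}

\begin{theorem}\label{sharpthm} For every $m\geq2$, $K\in\R$ and $\ell>0$, some complete $m$-manifold of sectional curvature at most $K$ contains an optimal curve of length $\ell$ with exactly $N(K,\ell)$ switches.
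\end{theorem}

\begin{theorem}\label{localthm} For any extremal $x$ there is $\delta>0$ such that the restriction of $x$ to any interval of length at most $\delta$ is the unique optimal curve for its boundary data.
\end{theorem}

Sturm comparison, applied directly to $L(X)=0$, gives a weaker form of (b) in which $\ell'$ is replaced by elapsed time multiplied by {\em maximum} speed. Statement (b) itself does not follow from $L(X)=0$ alone.

\begin{example} Let $x:[-1,1]\to S^2$ run along the equator with speed $\sigma(t)$. For a normal field with component $n$, the equation $L(X)=0$ is $\ddot n+\sigma^2n=0$. Let $\sigma$ be a narrow bump at $t=0$ with integral $\ell$. As the bump narrows $\int\sigma^2\to\infty$, so $\int(\dot n^2-\sigma^2n^2)$ becomes negative for the test function $n=1-|t|$. Then some nontrivial solution has two zeros, however small $\ell$ may be.
\end{example}

Part (a) is essentially known. Besides \cite{noakes}, equations (\ref{eleq}) are derived intrinsically in \cite{balseiro} for the related problem of least time with bounded acceleration. Isolated jumps of time-optimal controls with values in a ball are analysed in \cite{daoud}, \cite{ab1}, \cite{cfor}, and a Sturm argument is used in \cite{cfor} to count reversals in celestial mechanics. The closest precedent for Theorem \ref{localthm} is due to Agrachev and Biolo \cite{ab2}. Under conditions on Lie brackets, they prove local time-optimality of broken extremals when the extremal is normal or, by direct estimates, when there are two controls; see also \cite{co}. Theorem \ref{localthm} concerns fixed time, and needs no hypothesis on normality or dimension. The corresponding $L^\infty$ problem for geodesic curvature is studied in \cite{gm}. To our knowledge, Theorem \ref{mainthm}(b) and Theorem \ref{sharpthm} are new.

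\spp
To count switches we need a single field $X$ on the whole of $[t_0,t_1]$, whereas \cite{noakes} works one chart at a time. So \S\ref{extsec} gives a short global proof of (a), by the duality method familiar from linear $L^\infty$ problems \cite{fisher}, \cite{micchelli}. Part (b) is proved in \S\ref{spacesec}, by a Riccati comparison built on the distance from $X$ to the {\em ray} spanned by the velocity. In \S\ref{localsec} we prove Theorem \ref{localthm}, and show by an example that it does not extend to long intervals. Extremals of the sphere with many switches are constructed in \S\ref{spheresec}. In \S\ref{sharpsec} a small change of metric makes them globally optimal, which gives Theorem \ref{sharpthm}.

\section{Extremals}\label{extsec}
The first lemma is standard.

\begin{lemma}\label{existlem} The infimum of $J$ over feasible curves equals its infimum over $C^\infty$ feasible curves. If $M$ is complete and connected, an optimal curve exists.
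\end{lemma}

\spp
{\bf Proof:} Embed $M$ isometrically in a Euclidean space \cite{nash}. Then $a:=\nabla_t\dot x=\ddot x-{\rm II}(\dot x,\dot x)$, where ${\rm II}$ is the second fundamental form. Prolong a feasible $x$ slightly by geodesics, convolve with a mollifier $\rho_\varepsilon$, and project normally to $M$. The resulting smooth curves tend to $x$ in $C^1$. Up to a uniform error $o(1)$, their covariant accelerations are the tangential parts of $a*\rho_\varepsilon$, which have norm at most $J(x)$. The boundary data are restored by $C^2$-small corrections in charts at the two ends. This gives the first assertion.

Along a minimising sequence the speeds are bounded, since $|\dot x|\leq|v_0|+(t_1-t_0)J(x)$. If $M$ is complete, the curves therefore lie in a compact set, and $\ddot x$ is bounded. For a subsequence, $x$ converges in $C^1$ and $\ddot x-{\rm II}(\dot x,\dot x)$ converges weak-$*$ in $L^\infty$. The limit is optimal, by lower semicontinuity of the norm. \hfill$\Box$

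\spp
Let $\mathcal K$ be the $2m$-dimensional space of solutions of $L(X)=0$ along $x$. By the symmetries of $R$, for $X\in\mathcal K$ and any $W^{2,\infty}$ field $W$,
\begin{equation}\label{green}
\frac{d}{dt}\big(\langle X,\nabla_tW\rangle-\langle\nabla_tX,W\rangle\big)=\langle X,L(W)\rangle .
\end{equation}

\begin{lemma}\label{multlem} An optimal curve with $z:=J(x)>0$ is an extremal.
\end{lemma}

\spp
{\bf Proof:} Write $a=\nabla_t\dot x$. Let $b$ be a bounded measurable field with $\int\langle X,b\rangle=0$ for all $X\in\mathcal K$. Solve $L(W)=b$ with $W=\nabla_tW=0$ at $t_0$. By (\ref{green}), $W=\nabla_tW=0$ at $t_1$ as well, so $x_h:=\exp_x(hW)$ is feasible for small $h>0$. Transport the acceleration of $x_h$ back to $x(t)$ along $h\mapsto x_h(t)$. The result is a smooth function of $h$ and the bounded $2$-jet of $(x,W)$, and equals $a+hL(W)+O(h^2)$ uniformly in $t$. Hence
$$z\leq J(x_h)\leq(1-h)z+h\|a+b\|_\infty+O(h^2),$$
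and so $\|a+b\|_\infty\geq z$.

By the Hahn--Banach theorem, the functional $X\mapsto\int\langle X,a\rangle$ on $\mathcal K\subset L^1$ extends to $L^1$ with the same norm. The extension is represented by $a+b$ for some $b$ as above, so the norm is at least $z$. As $\mathcal K$ is finite-dimensional, some nonzero $X\in\mathcal K$ has $\int\langle X,a\rangle\geq z\int|X|$. Since $|a|\leq z$, this forces (\ref{eleq}). \hfill$\Box$

\begin{lemma}\label{reglem} Every extremal has the properties listed in Theorem \ref{mainthm}(a).
\end{lemma}

\spp
{\bf Proof:} Use components in a parallel orthonormal frame. Near a zero $\tau$ of $X$ we have $X=(t-\tau)Z$, where $Z(t):=\int_0^1\dot X(\tau+r(t-\tau))\,dr$ and $Z(\tau)\neq0$. So the acceleration is $z\sgn(t-\tau)Z/|Z|$, which reverses at $\tau$. Suppose $x$ is $C^k$ on one of the closed intervals, where $k\geq1$. On that interval the frame is $C^k$, the components of $X$ are $C^{k+1}$, and $X/|X|$ is $C^k$ up to the endpoints. By (\ref{eleq}), $x$ is $C^{k+1}$ there, and smoothness follows by induction. \hfill$\Box$

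\section{Distance Between Switches}\label{spacesec}
Let $x$ be any extremal. Using a parallel orthonormal frame, regard $X$ and $v:=\dot x$ as curves in $\R^m$, and put $\sigma:=|v|$. Since $v$ is piecewise-$C^1$ with $|\dot v|=z$, it has finitely many zeros. With $r_+:=\max(r,0)$, define
$$Y:=X-\frac{\langle X,v\rangle_+}{\sigma^2}\,v,\qquad F:=\sigma|Y|^2=\sigma|X|^2-\frac{\langle X,v\rangle_+^2}{\sigma},$$
taking $Y=X$ and $F=0$ where $v=0$. Then $|Y|$ is the distance from $X$ to the ray spanned by $v$. So $F$ is continuous, and
\begin{equation}\label{ybound}
|Y|\leq|X|,\qquad |X\wedge v|\leq\sigma|Y|.
\end{equation}

\begin{lemma}\label{raylem} Away from the zeros of $v$ and $X$, \ $\dot F=2\sigma\langle Y,\dot X\rangle-|\dot\sigma|\,|Y|^2$.
\end{lemma}

\spp
{\bf Proof:} For $v\neq0$, $F$ is a $C^1$ function of $(X,v)$, and its gradient with respect to $X$ is $2\sigma Y$. It remains to differentiate with respect to $v$ in the direction $\dot v$, which is a positive multiple of $X$. Notice that $\dot\sigma$ has the sign of $\langle X,v\rangle$. If $\langle X,v\rangle\leq0$ then $Y=X$, and the derivative is $\dot\sigma|X|^2=-|\dot\sigma||Y|^2$. If $\langle X,v\rangle>0$ then $F=|X\wedge v|^2/\sigma$. Because $X\wedge\dot v=0$, the derivative is $-\dot\sigma|X\wedge v|^2/\sigma^2=-|\dot\sigma||Y|^2$. \hfill$\Box$

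\begin{proposition}\label{spaceprop} Theorem \ref{mainthm}(b) holds for every extremal.
\end{proposition}

\spp
{\bf Proof:} Suppose that $X$ vanishes at $\tau_0<\tau_1$, and that the arc between has length $\ell'$ with $K\ell'^2\leq\pi^2$. Put $k:=\pi/\ell'$. By (\ref{ybound}),
\begin{equation}\label{curvbound}
\langle X,\ddot X\rangle=-\langle R(X,v)v,X\rangle\geq-k^2|X\wedge v|^2\geq-k^2\sigma^2|Y|^2.
\end{equation}
Let $s(t):=\int_{\tau_0}^t\sigma$, and let $\tau_*$ be the unique time with $s(\tau_*)=\ell'/2$. On $(\tau_0,\tau_*]$ define
$$c:=k\cot(ks),\qquad P:=\langle X,\dot X\rangle-cF.$$
Then $0\leq c\leq1/s$ and $\dot c=-\sigma(k^2+c^2)$. The function $P$ is continuous. By Lemma \ref{raylem} and (\ref{curvbound}), except at finitely many times,
\begin{align}
\dot P&\geq|\dot X|^2-k^2\sigma^2|Y|^2+(k^2+c^2)\sigma^2|Y|^2-2c\sigma\langle Y,\dot X\rangle+c|\dot\sigma||Y|^2\nonumber\\
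&=|\dot X-c\sigma Y|^2+c|\dot\sigma||Y|^2\ \geq\ 0.\label{mono}
\end{align}
As $t\downarrow\tau_0$, either $\sigma$ has a positive limit or $\sigma\sim z(t-\tau_0)$. In both cases $\sigma/s=O(1/(t-\tau_0))$. Since $|Y|\leq|X|=O(t-\tau_0)$, we get $P\to0$. Therefore $P(\tau_*)\geq0$.

If $P(\tau_*)=0$, both terms in (\ref{mono}) vanish just to the right of $\tau_0$. There $\dot X\neq0$, so $Y\neq0$ and $\dot\sigma=0$. Thus $\langle X,v\rangle=0$ on an interval, where consequently $Y=X$ and $\dot X=c\sigma X$ is orthogonal to $v$. Differentiating $\langle X,v\rangle=0$ then gives $z|X|=0$ on that interval, which is impossible. As $c(\tau_*)=0$, we conclude that
$$\langle X,\dot X\rangle(\tau_*)=P(\tau_*)>0.$$
Now the reversed curve $x(\tau_0+\tau_1-t)$ is an extremal, with field $X(\tau_0+\tau_1-t)$. The same argument applied to it gives $\langle X,\dot X\rangle(\tau_*)<0$, a contradiction. \hfill$\Box$

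\spp
If there are $N\geq2$ switches, it follows that $K>0$ and $(N-1)\pi<\ell\sqrt K$, so $N\leq N(K,\ell)$. Together with Lemmas \ref{multlem} and \ref{reglem}, this proves Theorem \ref{mainthm}.

\section{Local Optimality}\label{localsec}
Take a chart with a smooth orthonormal frame $E_1,\ldots,E_m$. The {\em state} of a curve in the chart consists of its coordinates and the frame components $u$ of its velocity. Its {\em control} consists of the frame components of its covariant acceleration. For a smooth map $f$ determined by the metric and frame, the state $q$ and control $a$ satisfy
\begin{equation}\label{state}\dot q=f(q)+(0,a).\end{equation}
Let $q$ and $a$ belong to an extremal $x$. Identify $X$ with its frame components and write $e:=X/|X|$, so that $a=ze$.

\begin{lemma}\label{adjlem} There is a solution $\lambda(t)\in\R^{2m}$ of $\dot\lambda=-Df(q)^T\lambda$ whose last $m$ components are $X$. While $q$ stays in a given compact set, $|\lambda|\leq C(|X|+|\nabla_tX|)$.
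\end{lemma}

\spp
{\bf Proof:} For a tangent vector $(W,U)$ to the state space at $q(t)$, put $V:=\sum_i(U_iE_i+u_i\nabla_WE_i)$, and define $\lambda$ by
$$\lambda\cdot(W,U):=\langle X,V\rangle-\langle\nabla_tX,W\rangle.$$
Only the differential equation needs proof. Vary the initial state in (\ref{state}), keeping the control fixed. The derivative $(W,U)$ of the state is then an arbitrary solution of the linearised equation. We have $V=\nabla_tW$ and $L(W)=\sum_ia_i\nabla_WE_i$. As the frame is orthonormal, $L(W)$ is orthogonal to $a$, hence to $X$. By (\ref{green}), $\lambda\cdot(W,U)$ is constant. So $\lambda$ solves the adjoint equation. \hfill$\Box$

\spp
A {\em competitor} for $x$ on an interval $I$ is a curve $y$ with the same boundary data as $x|I$, and with $J(y)\leq z$. Let $y$ have state $\tilde q=q+\Delta$ and control $a+\beta$. From $|a+\beta|\leq|a|=z$ we get $|\beta|^2\leq-2z\,e\cdot\beta$. Hence
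\begin{equation}\label{defect}
\mathcal D:=-\int_IX\cdot\beta=\int_I|X|\,|e\cdot\beta|\geq\frac1{2z}\int_I|X|\,|\beta|^2.
\end{equation}
Since $\Delta$ vanishes at both ends of $I$, integrating the derivative of $\lambda\cdot\Delta$ gives
\begin{equation}\label{remainder}
\mathcal D=\int_I\lambda\cdot\big(f(\tilde q)-f(q)-Df(q)\Delta\big).
\end{equation}

\spp
{\bf Proof of Theorem \ref{localthm}:} By compactness it is enough to treat intervals $I$ in a small neighbourhood of a given time $\tau$. Whether or not $X(\tau)=0$, we can suppose that $|t-\tau|\leq C|X(t)|$ there. By (\ref{state}), we can also suppose that the states of all competitors stay in a fixed compact convex neighbourhood of $q(\tau)$. Then (\ref{remainder}) gives $\mathcal D\leq C\int_I|\Delta|^2$. Constants $C$ are independent of $I$ and $y$.

For $t\in I$, let $I_t$ be $I\cap[t,\infty)$ if $t>\tau$, and $I\cap(-\infty,t]$ if $t<\tau$. Apply Gronwall's inequality from the corresponding end of $I$, and then the Cauchy--Schwarz inequality and (\ref{defect}):
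$$|\Delta(t)|^2\leq C\Big(\int_{I_t}|\beta|\Big)^2\leq C\mathcal D\int_{I_t}\frac{ds}{|s-\tau|}.$$
For fixed $s$, the set of $t$ with $s\in I_t$ has measure at most $|s-\tau|$. Integrating over $t$,
$$\int_I|\Delta|^2\leq C|I|\,\mathcal D\leq C|I|\int_I|\Delta|^2.$$
So when $I$ is short, $x|I$ is its own only competitor. \hfill$\Box$

\spp
Thus a curve is optimal near each time if and only if, near each time, it is a geodesic or an extremal. In Euclidean space $f$ is linear, and (\ref{defect}), (\ref{remainder}) show that every extremal is optimal. This fails in negative curvature, although there is still at most one switch.

\begin{example}\label{hypex} Write the metric of the hyperbolic plane as $\cosh^2\!\eta\,d\xi^2+d\eta^2$. In the normalised coordinate frame, the acceleration of a curve is
$$(\ddot\xi\cosh\eta+2\dot\xi\dot\eta\sinh\eta,\ \ \ddot\eta-\dot\xi^2\sinh\eta\cosh\eta).$$
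The curve $x(t)=(t|t|/2,0)$ on $[-T,T]$ is an extremal, with $z=1$ and $X=t\,\partial_\xi$. For $y=(t|t|/2+h^2\omega,\ h\vartheta)$ we find
$$|\nabla_t\dot y|^2=1+h^2(2\ddot\omega\sgn t+Q)+O(h^4),\qquad Q:=\vartheta^2+4t\vartheta\dot\vartheta+(\ddot\vartheta-t^2\vartheta)^2 .$$
For rapidly decreasing $\vartheta$, integration by parts gives
$$\int_\R|t|Q=\int_\R|t|\big((\ddot\vartheta-t^2\vartheta)^2-3\vartheta^2\big).$$
This is negative for $\vartheta=e^{-t^2/2}$, since then $\ddot\vartheta-t^2\vartheta=-\vartheta$. So for large $T$ it is negative for some smooth even $\vartheta$ supported in $(-T,T)$. Put $\kappa:=T^{-2}\int|t|Q<0$ and $\ddot\omega:=\frac12(\kappa-Q)\sgn t$. Both $\ddot\omega$ and $t\ddot\omega$ have integral zero over $[-T,T]$, so we can take $\omega=\dot\omega=0$ at $\pm T$. Then $y$ is feasible and $J(y)^2=1+\kappa h^2+O(h^4)$. Hence $x$ is not optimal.

Every feasible curve lying in the axis $\eta=0$ has $\int t\ddot\xi=\int|t|$, and so has $J\geq1$. An optimal curve, which exists by Lemma \ref{existlem}, must therefore leave the axis. Its mirror image is a second optimal curve.
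\end{example}

\section{Spheres}\label{spheresec}
A metric $G(\xi,\eta)^2d\xi^2+d\eta^2$ has curvature $-G_{\eta\eta}/G$. With the frame $E_1=\partial_\xi/G$, $E_2=\partial_\eta$ and the state $q=(\xi,\eta,u_1,u_2)$, the map in (\ref{state}) is
\begin{equation}\label{fG}
f(q)=\Big(\frac{u_1}{G},\ u_2,\ -\frac{G_\eta}{G}u_1u_2,\ \frac{G_\eta}{G}u_1^2\Big).
\end{equation}
Taking $G=\cos\eta$ on the strip $|\eta|<1$ gives the universal cover of a band about the equator of $S^2$. In this case denote $f$ by
$$f_0(q)=(u_1\sec\eta,\ u_2,\ u_1u_2\tan\eta,\ -u_1^2\tan\eta).$$
Fix an integer $N\geq2$ and a small $\varepsilon>0$, and put
$$I:=[-\pi/2-\varepsilon,\ (N-3/2)\pi+\varepsilon].$$
This interval contains $N$ zeros of $\cos t$. In this section and the next, $z>0$ is sufficiently small, and constants $C$ and those implied by $O(\cdot)$ depend only on $N$ and $\varepsilon$.

\begin{lemma}\label{spherelem} The strip contains an extremal $x$, defined on $I$ and with $J(x)=z$, such that
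$$q=(t,0,1,0)+O(z),\quad X=(0,\cos t)+O(z),\quad\nabla_tX=(0,-\sin t)+O(z).$$
The field $X$ has exactly $N$ zeros, one within $O(z)$ of each zero of $\cos t$ in $I$.
\end{lemma}

\spp
{\bf Proof:} In a parallel frame, (\ref{eleq}) becomes
\begin{equation}\label{sphereq}
\dot v=zX/|X|,\qquad\ddot X=\langle X,v\rangle v-|v|^2X.
\end{equation}
Start at $t=0$ with $v=(1,0)$, $X=(0,1)$ and $\dot X=(p,0)$, where $|p|\leq1$. As long as $X_2>0$ and $t\leq2$, we have $v=(1,0)+O(z)$ and $\ddot X=(0,-X_2)+O(z|X|)$. So $X=(pt,\cos t)+O(z)$ in $C^1$. Therefore $X_2$ first reaches zero at a time $\tau=\pi/2+O(z)$, to which $(v,X,\dot X)$ extends continuously.

The number $X_1(\tau)$ depends continuously on $p$. Indeed, for small $\rho>0$ the solution depends continuously on $p$ up to time $\tau-\rho$. After that $\dot X_2\leq-1/2$ and $\dot X_1$ is bounded, so for nearby $p$ the component $X_1$ changes by only $O(\rho)$ before $X_2$ vanishes. Since $X_1(\tau)=p\pi/2+O(z)$, some $p=O(z)$ gives $X(\tau)=0$.

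Extend this solution to $[-\tau,\tau]$ with $v_1,X_2$ even and $v_2,X_1$ odd. Then extend it to $\R$, making $v$ even and $X$ odd about each odd multiple of $\tau$. These reflections preserve (\ref{sphereq}) and keep $v,X,\dot X$ continuous. The zeros of $X$ are the odd multiples of $\tau$. On $I$ we have $v=(1,0)+O(z)$, and $X=(0,\cos t)+O(z)$ in $C^1$.

Finally, let $x$ be the curve with $x(0)=(0,0)$ whose velocity has components $v$ in the parallel frame starting from $(E_1,E_2)$. By Gronwall's inequality, the curve and this frame stay within $O(z)$ of $(t,0)$ and $(E_1,E_2)$ on $I$. \hfill$\Box$

\spp
Let $d(t)$ be the distance from $t$ to the zeros of $X$ in $I$, and let $\lambda$ be given by Lemma \ref{adjlem} for $f_0$. Then Lemma \ref{spherelem} gives
\begin{equation}\label{xlower}
d(t)\leq C|X(t)|,\qquad|\lambda(t)|\leq C.
\end{equation}

\section{Proof of Theorem \ref{sharpthm}}\label{sharpsec}
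We now alter the metric so that any curve which strays from the track of $x$ meets an additional force opposing $X$.

Choose a smooth convex function $\theta$ with $\theta=0$ on $[-1,1]$ and $\theta\geq2$ outside $(-3/2,3/2)$. Then $G_0(\eta):=\cos\eta+\theta(\eta)$ satisfies $G_0\geq\cos(3/2)>0$ and $G_0''+G_0\geq0$ on $\R$. Choose also a smooth $\chi_0:\R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-3/4,3/4]$. Put
$$\chi(\xi):=\sum_{j=0}^{N-2}(-1)^{j+1}\chi_0(\xi-j\pi),\quad H(r):=\sqrt{r^2+z^8}-z^4,\quad\psi(r):=\chi_0(r)\int_0^rH.$$
The track of the curve $x$ in Lemma \ref{spherelem} is a graph $\eta=\gamma(\xi)$. On the intervals $[j\pi-1,j\pi+1]$, $0\leq j\leq N-2$, the function $\gamma$ is smooth, with $\gamma=O(z)$ and $\gamma',\gamma''=O(1)$. So
$$G(\xi,\eta):=G_0(\eta)+\varepsilon\chi(\xi)\,\psi(\eta-\gamma(\xi))$$
is smooth on $\R^2$, the last term being zero off the support of $\chi$.

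Since $0\leq H(r)\leq|r|$ and $|H'|\leq1$, the functions $\psi,\psi',\psi''$ are bounded by an absolute constant. For small $\varepsilon$, therefore, $G$ has a positive lower bound, the metric $G^2d\xi^2+d\eta^2$ is complete, and its curvature satisfies
\begin{equation}\label{newcurv}
-\frac{G_{\eta\eta}}G=1-\frac{G_{\eta\eta}+G}{G}\leq1+C_0\varepsilon
\end{equation}
with $C_0$ absolute. Let $f$ be given by (\ref{fG}) for this metric. Along $x$ we have $f=f_0$. So $x$ keeps its state $q$, its control $a$ and its $N$ switches.

\begin{proposition}\label{optprop} For small $z$, the curve $x$ is the unique optimal curve for its boundary data in the new metric.
\end{proposition}

Let $y=(\tilde\xi,\tilde\eta)$ be any competitor in the new metric, with state $\tilde q=q+\Delta$ and control $a+\beta$. We must show that
$$A:=\Big(\int_I|\Delta|^2\Big)^{1/2}$$
is zero. Near the segment $\{(t,0,1,0):t\in I\}$, the map $f$ is Lipschitz uniformly in $z$. Since $|\beta|\leq2z$, Gronwall's inequality gives
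\begin{equation}\label{crude}
\sup_I|\Delta|\leq C\int_I|\beta|=O(z).
\end{equation}
Where $\chi(\tilde\xi)\neq0$, put $r:=\tilde\eta-\gamma(\tilde\xi)$ and $w:=|\chi(\tilde\xi)|H(r)$. Elsewhere put $w:=0$.

\begin{lemma}\label{estlem} With $\mathcal D$ as in (\ref{defect}), we have $\mathcal D+\int_Iw\leq CA^2$ and $A\leq Cz^2$. Also, for every $\rho>0$,
\begin{equation}\label{betaest}
\int_{\{d\geq\rho\}}|\beta|\leq CA\sqrt{z(1+|\log\rho|)}.
\end{equation}
\end{lemma}

\spp
{\bf Proof:} As $r=O(z)$, we have $\psi'(r)=H(r)$ and $|\psi(r)|\leq|r|H(r)$. So by (\ref{fG}) and (\ref{crude}),
\begin{equation}\label{force}
f(\tilde q)-f_0(\tilde q)=\big(0,0,0,\varepsilon\chi(\tilde\xi)H(r)\big)+O(zw).
\end{equation}
If $\chi(\tilde\xi)\neq0$ then $|t-j\pi|\leq1+O(z)$ for some $j$. Then $(-1)^jX_2\geq1/2$, while $\chi(\tilde\xi)$ has the sign of $(-1)^{j+1}$. Hence $\lambda\cdot(f(\tilde q)-f_0(\tilde q))\leq-\varepsilon w/4$. Integrating the derivative of $\lambda\cdot\Delta$, as for (\ref{remainder}),
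$$\mathcal D=\int_I\lambda\cdot\big(f(\tilde q)-f_0(q)-Df_0(q)\Delta\big)\leq CA^2-\frac\varepsilon4\int_Iw.$$
This is the first assertion. By (\ref{defect}) and (\ref{xlower}) it gives $\int_Id\,|\beta|^2\leq CzA^2$, and (\ref{betaest}) follows by the Cauchy--Schwarz inequality. Finally, the integral of $|\beta|$ over $\{d<z\}$ is $O(z^2)$. So (\ref{crude}) and (\ref{betaest}) yield $A\leq Cz^2+CA\sqrt{z(1+|\log z|)}$, and the last term can be absorbed on the left. \hfill$\Box$

\begin{lemma}\label{midlem} Write $\Delta=(\Delta_1,\ldots,\Delta_4)$ and $U:=(\Delta_2,\Delta_3,\Delta_4)$. Then $|U(j\pi)|\leq Cz^{1/2}A$ for $j=0,\ldots,N-2$.
\end{lemma}

\spp
{\bf Proof:} Work on $I_j:=[j\pi-1/2,j\pi+1/2]$, and write $O_1(\mu)$ for a function whose $L^1(I_j)$ norm is $O(\mu)$. On $I_j$ we have $w=H(r)$, $d\geq1$, $|X|\geq1/2$ and $e=(0,(-1)^j)+O(z)$. In particular $|\beta_2|\leq|e\cdot\beta|+Cz|\beta|$. Also $r^2=w^2+2z^4w$, so $|r|\leq w+z^2\sqrt{2w}$. Therefore Lemma \ref{estlem} and (\ref{defect}) give
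\begin{equation}\label{small}
\beta=O_1(z^{1/2}A),\qquad\beta_2=O_1(z^{3/2}A),\qquad w,\ r,\ |\Delta|^2=O_1(z^2A).
\end{equation}
Subtracting the state equations of $x=(\xi,\eta)$ and $y$, and using (\ref{force}),
\begin{align}
\dot\Delta_1&=\Delta_3+O(z|\Delta|+w),\qquad\dot\Delta_3=\beta_1+O(z|\Delta|+w),\label{tang}\\
\dot\Delta_2&=\Delta_4,\qquad\dot\Delta_4=\beta_2-\Delta_2-2\eta\Delta_3+O(z|\Delta_2|+z^2|\Delta|+w).\label{norm}
\end{align}
Put $s:=\Delta_3(j\pi)$ and $\Lambda(t):=\Delta_1(j\pi)+s(t-j\pi)$. By (\ref{small}) and (\ref{tang}), uniformly on $I_j$,
$$\Delta_3=s+O(z^{1/2}A),\qquad\Delta_1=\Lambda+O(z^{1/2}A).$$
The state equation of $x$ gives $\ddot\eta+\eta=(-1)^jz+O(z^2)$. So $\eta=z\vartheta+O(z^2)$ in $C^1(I_j)$, where $\vartheta$ solves $\ddot\vartheta+\vartheta=(-1)^j$ and $\vartheta,\dot\vartheta=O(1)$. In particular $\gamma'(\xi)=\dot\eta/\dot\xi=z\dot\vartheta+O(z^2)$, and
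$$\Delta_2=r+\gamma(\tilde\xi)-\gamma(\xi)=z\dot\vartheta\Delta_1+O_1(z^2A)=O_1(zA).$$
Combining these estimates with (\ref{small}) and (\ref{norm}),
\begin{equation}\label{two}
\Delta_2=z\dot\vartheta\Lambda+O_1(z^{3/2}A),\qquad\ddot\Delta_2+\Delta_2=-2zs\vartheta+O_1(z^{3/2}A).
\end{equation}
Fix a smooth $\zeta$, supported in the interior of $I_j$, with $\int\zeta=1$. Evaluate $\int(\ddot\zeta+\zeta)\Delta_2$ from each of the equations (\ref{two}), integrating by parts. Since $(d^2/dt^2+1)(\dot\vartheta\Lambda)=2s\ddot\vartheta$, we obtain
$$2zs\int\zeta\ddot\vartheta=-2zs\int\zeta\vartheta+O(z^{3/2}A).$$
As $\ddot\vartheta+\vartheta=\pm1$, this says that $s=O(z^{1/2}A)$. Now $\Delta_2$ and $\ddot\Delta_2$ are both $O_1(zA)$. So $\Delta_2$ and $\Delta_4=\dot\Delta_2$ are $O(zA)$ uniformly on $I_j$. \hfill$\Box$

\spp
{\bf Proof of Proposition \ref{optprop}:} Because $f_0$ does not depend on $\xi$, on the whole of $I$ we have
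$$|\dot U|\leq C(|U|+w)+|\beta|,\qquad|\dot\Delta_1|\leq C(|U|+w).$$
The zeros of $X$ cut $I$ into $N+1$ intervals. Each contains a time $t_*$ which is either one of the $j\pi$ of Lemma \ref{midlem}, or an endpoint of $I$, where $U=0$. For $t$ in the same interval, $d\geq\min(\varepsilon/2,d(t))$ between $t_*$ and $t$. By Gronwall's inequality from $t_*$, and Lemmas \ref{estlem} and \ref{midlem},
$$|U(t)|\leq CA\sqrt{z(1+|\log d(t)|)}.$$
Since $\int_I|\log d|\leq C$, the $L^2$ norm of $U$ is $O(z^{1/2}A)$. Integrating $\dot\Delta_1$ from an endpoint gives $\Delta_1=O(z^{1/2}A)$ as well. Thus $A\leq Cz^{1/2}A$, with $C$ independent of $z$ and $y$. For small $z$ it follows that $A=0$, namely $y=x$. \hfill$\Box$

\spp
{\bf Proof of Theorem \ref{sharpthm}:} Put $N:=N(K,\ell)$. If $N=1$, use Example \ref{restex} in the complete simply connected space of constant curvature $\min(K,0)$.

If $N\geq2$ then $K>0$ and $(N-1)\pi<\ell\sqrt K$. For small $z$, the curve of Proposition \ref{optprop} has length at most $(N-1)\pi+3\varepsilon$. Rescale the metric to make this length $\ell$. By (\ref{newcurv}) the curvature is then at most
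$$(1+C_0\varepsilon)\big((N-1)\pi+3\varepsilon\big)^2/\ell^2,$$
which is less than $K$ for small $\varepsilon$. For $m>2$, take the product with Euclidean $(m-2)$-space. This preserves completeness and the curvature bound. The curve remains optimal, because projection to the surface does not increase $J$. \hfill$\Box$

\section{Two Points and One Velocity}\label{onevelsec}
When the final velocity is left free, Theorem 2 of \cite{noakes} adds the condition $\phi(t_1)=0$. This zero counts in Proposition \ref{spaceprop}, and so one switch is saved. Here and in \S\ref{manysec}, $K$ is again an upper bound for the sectional curvatures at points of $x$.

\begin{corollary} Let $x$ minimise $J$ with $x(t_0)$, $x(t_1)$ and $\dot x(t_0)$ prescribed, and have length $\ell>0$. Then $x$ has at most $N(K,\ell)-1$ switches. In particular, if $K\ell^2\leq\pi^2$ then $x$ is $C^\infty$ on $[t_0,t_1]$.
\end{corollary}

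\spp
{\bf Proof:} We can suppose $J(x)>0$. In the proof of Lemma \ref{multlem}, replace $\mathcal K$ by $\{X\in\mathcal K:X(t_1)=0\}$. Equation (\ref{green}) still gives $W(t_1)=0$, which is all that is now required of a variation at $t_1$. So $x$ is an extremal with $X(t_1)=0$. By Proposition \ref{spaceprop}, $X$ has at most $N(K,\ell)$ zeros in $[t_0,t_1]$, and Lemma \ref{reglem} completes the proof. \hfill$\Box$

\section{Many Points and No Velocities}\label{manysec}
Now prescribe only the positions, at times $t_0<t_1<\cdots<t_n$. It is shown in \cite{noakes} that the necessary condition holds on at least one interval $[t_{j-1},t_j]$. Under a curvature condition, Proposition \ref{spaceprop} gives two adjacent such intervals.

\begin{corollary} Let $x$ minimise $J$ among $W^{2,\infty}$ interpolants, with $J(x)>0$. Suppose that the length $\ell_j$ of each arc $x|[t_{j-1},t_j]$ satisfies $K\ell_j^2\leq\pi^2$. Then, for some $0<j<n$, both arcs meeting at $t_j$ are extremals with $z=J(x)$ and at most one switch, and $\nabla_t\dot x$ is continuous at $t_j$.
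\end{corollary}

\spp
{\bf Proof:} Let $\mathcal S$ be the space of continuous fields that solve $L(X)=0$ on each $[t_{j-1},t_j]$ and vanish at $t_0$ and $t_n$. Let $b$ be a bounded field orthogonal to $\mathcal S$, and take any $W$ with $L(W)=b$. We claim that some $Y\in\mathcal K$ agrees with $W$ at every $t_j$. By linear algebra, it is enough to show that $\sum_j\langle c_j,W(t_j)\rangle=0$ whenever the vectors $c_j$ satisfy $\sum_j\langle c_j,Y(t_j)\rangle=0$ for all $Y\in\mathcal K$.

Given such $c_j$, let $X$ be the continuous piecewise solution of $L(X)=0$ with $X(t_0)=0$, $\nabla_tX(t_0)=c_0$, and with $\nabla_tX$ jumping by $c_j$ at $t_j$ for $0<j<n$. By (\ref{green}), for any $W^{2,\infty}$ field $V$,
$$\int\langle X,L(V)\rangle=\sum_{j<n}\langle c_j,V(t_j)\rangle+\langle X,\nabla_tV\rangle(t_n)-\langle\nabla_tX,V\rangle(t_n).$$
Taking $V\in\mathcal K$ shows that $X(t_n)=0$ and $\nabla_tX(t_n)=-c_n$. So $X\in\mathcal S$, and taking $V=W$ proves the claim.

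Thus $b=L(W-Y)$, where $W-Y$ vanishes at every $t_j$. The proof of Lemma \ref{multlem} now gives a nonzero $X\in\mathcal S$ with $\nabla_t\dot x=J(x)X/|X|$ wherever $X\neq0$. An arc on which $X\not\equiv0$ is an extremal, so by Proposition \ref{spaceprop} it carries at most one zero of $X$. Hence $X(t_j)\neq0$ for some $j$, necessarily with $0<j<n$. This $j$ has the required properties. \hfill$\Box$

\section{Conclusion}
In every dimension greater than one, the largest number of switches of an optimal curve is now known exactly, in terms of its length and an upper bound for sectional curvature. Noakes' equation characterises optimality locally, but not globally, even in the hyperbolic plane. The metrics of \S\ref{sharpsec} are adapted to the curve, and we have not determined whether a smaller bound holds in a particular space such as the round sphere or $SO(3)$.

\end{document}
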